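\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\al}{{\alpha}}
\newcommand{\la}{{\lambda}}

\begin{document}\frenchspacing

\title[A short proof of measurable rigidity]{A short proof of measurable
rigidity for commuting automorphisms of a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of A.~Katok, S.~Katok and
K.~Schmidt that measurable conjugacies and factor maps between
$\Z^d$--actions by toral automorphisms are affine, provided that the
first action contains a copy of $\Z^2$ whose nontrivial elements are
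ergodic. The proof uses only textbook ergodic theory. It involves no
conditional measures, Lyapunov exponents or suspensions, and it treats
nonhyperbolic and nondiagonalizable actions together with all others.
\end{abstract}

\maketitle

\section{Introduction; description of results}

A single ergodic automorphism of a torus is Bernoulli \cite{Kz}, so its
measurable structure remembers nothing but its entropy \cite{O}. For
commuting automorphisms the situation is the opposite. A.~Katok,
S.~Katok and Schmidt proved that \emph{if a $\Z^d$--action by toral
automorphisms contains a copy of $\Z^2$ whose nontrivial elements are
ergodic, then every measurable conjugacy or factor map from it to another
action by toral automorphisms is affine} \cite[Theorems 5.2 and 5.6]{KKS}.

Their proof lifts Haar measure to the graph of the map and applies the
theorem of Katok and Spatzier on invariant measures (\cite{KS}; see
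\cite{KaK} for a detailed account). Nearly all the work lies in that
theorem. One suspends the action to an action of $\R^d$, shows that the
conditional measures on certain invariant foliations are atomic or Haar,
and relates the atomic case to the vanishing of entropy. Jordan blocks
require further arguments. Kalinin and Spatzier \cite{KaS} carried the
method over to diagonalizable actions on other homogeneous spaces. The
rigidity theorem also follows from the general classification of
Einsiedler and Lindenstrauss \cite{EL1,EL2}, which rests on leafwise
measures, their product structure and their contributions to entropy.
Bhattacharya \cite{Bh} proved rigidity for many other compact abelian
groups, relying on \cite{EL1} for tori. Every earlier proof known to us
goes through one of these classification theorems.

In this paper we prove the theorem directly and in full generality. In
fact we assume nothing about the second action, and the map need not
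preserve Haar measure (Theorem \ref{t:main}). The task is to find
translations which preserve the measure $\mu$ on the graph. They come
from three observations.

\begin{itemize}
\item[(i)] There are finitely many sequences going to infinity in $\Z^2$
such that every nonzero vector with bounded forward orbit under the first
generator has a nonzero limit along one of them (Section \ref{s:linear}).
\item[(ii)] If that generator has positive entropy, then every set of
full measure contains two points which differ by such a vector
(Section \ref{ss:pairs}).
\item[(iii)] If $\mu$ is mixing, then almost every point is generic, in a
suitable sense, along each of the sequences in (i). If the difference of
two generic points converges, then translation by the limit preserves
$\mu$ (Section \ref{ss:generic}).
\end{itemize}

Observation (i) replaces the theory of invariant foliations, and it is
the only step which needs higher rank. It comes from the fact that in
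$\Z^2$ one can walk from $\bn$ to $-\bn$ while staying far from the
origin. Because the sequences are fixed in advance, a single pair of
points is enough in (ii), and there is no need to know how $\mu$ is
distributed along any leaf. In Section \ref{s:rigidity} we deduce the
rigidity of conjugacies, factors and centralizers. Section
\ref{s:examples} contains two examples which are not used in the proof.

Several ingredients are borrowed. The use of the measure on the graph is
due to Thouvenot (see \cite{KKS}). The idea of moving in a direction
which neither expands nor contracts, and the form of Theorem
\ref{t:measure}, go back to \cite{KS}. For actions without rank--one
factors that theorem is the mixing case of \cite[Theorem 1.3]{EL2}. We do
not reprove the results of these papers on nonmixing measures, nor the
auxiliary Theorem 5.1 of \cite{KKS}; the measure on a graph is always
mixing. Observation (ii) is an easy relative of the theorem of Blanchard,
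Host and Ruette on asymptotic pairs \cite{BHR}, and Host \cite{H} already
used positive entropy to obtain recurrence under translations.
Observation (iii) combines the ergodic theorem of Blum and Hanson
\cite{BH} with a comparison of generic points of the kind used by
Furstenberg \cite{F} and Ratner \cite{R}. Recognizing an affine map by
its constant increments, as we do at the end, is also the last step in
\cite{Bh}. What we believe to be new is observation (i) and the
resulting way of combining these ideas. No theorem from the papers just
mentioned is assumed in the proof.

\section{Preliminaries}

\subsection{Tori and entropy}
We give $\R^N$ the Euclidean norm and $\T^N=\R^N/\Z^N$ the quotient
metric. The translate of $z\in\T^N$ by $v\in\R^N$ is written $z+v$. The
quotient of a torus by a closed subgroup is again a torus, possibly a
point. All measures are Borel probability measures, and $\la$ is Haar
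measure. For a character $\xi$ we put $\hat\mu(\xi)=\int\xi\,d\mu$. These
numbers determine $\mu$, so the translations preserving $\mu$ form the
closed subgroup
\begin{equation}\label{e:stab}
G_\mu=\{g:\ \xi(g)=1\text{ for every character $\xi$ with }
\hat\mu(\xi)\ne0\}.
\end{equation}

We use three standard facts (see \cite[Chapters 1, 4 and 8]{W}).

\begin{itemize}
\item[(E1)] Entropy does not increase on passing to a factor, and
$h_\mu(T^j)=|j|\,h_\mu(T)$ for invertible $T$ and $j\in\Z$.
\item[(E2)] An automorphism of a torus of positive dimension which is
ergodic for $\la$ has positive entropy for $\la$.
\item[(E3)] Let $T$ be a toral automorphism preserving $\mu$ and let $P$
be a finite Borel partition. If the partitions $T^{-k}P$, $k\ge0$,
separate the points of a Borel set of full measure, then $h_\mu(T)=0$.
\end{itemize}

For (E2), recall that the entropy is the sum of $\log|\theta|$ over the
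eigenvalues with $|\theta|>1$. If there were no such eigenvalue, all
eigenvalues would be roots of unity by Kronecker's theorem, contrary to
ergodicity. Fact (E3) says that an invertible map with a finite
one--sided generator has zero entropy. Indeed, a countable separating
family of Borel sets generates the $\sigma$--algebra of a standard Borel
space, so $\bigvee_{k\ge0}T^{-k}P$ is the whole $\sigma$--algebra
(mod~$0$). As $T$ is invertible, so is $\bigvee_{k\ge1}T^{-k}P$. The
conditional entropy of $P$ given the latter is $h_\mu(T)$, which
therefore vanishes.

\subsection{Actions and mixing}
An action $\al$ of $\Z^d$ by automorphisms of $\T^N$ is given by a
homomorphism $\rho=\rho_\al:\Z^d\to GL(N,\Z)$, so that
$\al^\bn(z+v)=\al^\bn z+\rho^\bn v$. A map between tori is \emph{affine}
if it is a continuous homomorphism followed by a translation. The
hypothesis of \cite{KKS} is the following.

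\medskip
$(\mathcal R)$: \emph{There is a subgroup $\Lambda\cong\Z^2$ of $\Z^d$
such that $\al^\bn$ is ergodic for $\la$ whenever
$\bn\in\Lambda\setminus\{0\}$.}
\medskip

An $\al$--invariant measure $\mu$ is \emph{mixing} if
\[
\int (f\circ\al^\bn)\,\bar g\,d\mu\longrightarrow
\int f\,d\mu\int\bar g\,d\mu\qquad\text{as }|\bn|\to\infty
\]
for all $f,g\in L^2(\mu)$. This property passes to factors.

Under $(\mathcal R)$, Haar measure is mixing for the restriction of $\al$
to $\Lambda$. It suffices to check this well--known fact for characters
$f\ne1$ and $g$. By ergodicity the characters $f\circ\al^\bn$,
$\bn\in\Lambda$, are pairwise distinct, so all but at most one of them
are orthogonal to $g$.

\section{Limits of commuting matrices}\label{s:linear}

\begin{lemma}\label{l:walk}
Let $W\ne\{0\}$ be a finite--dimensional normed space and let
$\rho:\Z^2\to GL(W)$ be a homomorphism with
$\sup_{k\ge0}\|\rho^{(k,0)}\|<\infty$. Then there is a sequence $(\bn_k)$
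of distinct elements of $\Z^2$ such that $\rho^{\bn_k}$ converges to a
nonzero linear map.
\end{lemma}

\begin{proof}
Let $C\ge1$ bound the norms of $\rho^{(\pm1,0)}$, $\rho^{(0,\pm1)}$ and
all $\rho^{(k,0)}$, $k\ge0$. For $k\ge1$ we have
\[
\|\rho^{(k,0)}\|\le C,\qquad
\|\rho^{(-k,0)}\|\ge\|\rho^{(k,0)}\|^{-1}\ge C^{-1}.
\]
Walk in unit steps from $(k,0)$ to $(-k,0)$ along the boundary of the
square $[-k,k]^2$, and let $\bn_k$ be the first point at which the norm
of $\rho$ is at least $C^{-1}$. Either this is the starting point, or the
norm at the preceding point was less than $C^{-1}$. One step multiplies
the norm by at most $C$, so in both cases
\[
C^{-1}\le\|\rho^{\bn_k}\|\le C.
\]
The points $\bn_k$ are distinct because the boundaries of the squares are
disjoint. Pass to a subsequence along which $\rho^{\bn_k}$ converges.
\end{proof}

The limit may have a kernel. If so, we apply the lemma again to the
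kernel.

\begin{prop}\label{p:limits}
Let $\rho:\Z^2\to GL(N,\R)$ be a homomorphism and let
\[
V=\{v\in\R^N:\ \sup\nolimits_{k\ge0}|\rho^{(k,0)}v|<\infty\}.
\]
There are a constant $M\ge1$ and a finite family $\mathcal S$ of
sequences, each consisting of distinct elements of $\Z^2$, with the
following property. For every nonzero $v\in V$ there is
$(\bn_k)\in\mathcal S$ such that $u=\lim_k\rho^{\bn_k}v$ exists and
$0<|u|\le M|v|$.
\end{prop}

\begin{proof}
The set $V$ is a linear subspace, and it is $\rho$--invariant because
$\Z^2$ is commutative. The maps $\rho^{(k,0)}|_V$, $k\ge0$, are bounded
on a basis of $V$ and hence bounded in norm.

Put $W_0=V$. Given a nonzero invariant subspace $W_i\subset V$, Lemma
\ref{l:walk} provides a sequence along which $\rho|_{W_i}$ converges to a
nonzero map $L_i:W_i\to W_i$. This map commutes with $\rho|_{W_i}$, so
$W_{i+1}=\ker L_i$ is an invariant subspace of smaller dimension. After
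at most $N$ steps we reach $\{0\}$. Let $\mathcal S$ consist of the
sequences used, and let $M\ge1$ bound the norms of the $L_i$. Every
nonzero $v\in V$ lies in $W_i\setminus W_{i+1}$ for some $i$, and then
$u=L_iv$ has the required properties.
\end{proof}

\section{Translations preserving a mixing measure}

\subsection{Pairs of points which stay close}\label{ss:pairs}

\begin{lemma}\label{l:pairs}
Let $T$ be the automorphism of $\T^N$ with matrix $A$, and let $\mu$ be
an invariant measure with $h_\mu(T)>0$. For every Borel set $\Omega$ of
full measure and every $\delta>0$ there are $z\in\Omega$ and a nonzero
$v\in\R^N$ such that $z+v\in\Omega$ and $|A^kv|<\delta$ for all $k\ge0$.
\end{lemma}

\begin{proof}
We may assume that $(1+\|A\|)\delta<1$. Take a finite Borel partition
into sets of diameter less than $\delta$. By (E3) there are distinct
$z,z'\in\Omega$ such that, for each $k\ge0$, the points $T^kz$ and
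$T^kz'$ lie in the same element of the partition. Write
$T^kz'=T^kz+v_k$ with $|v_k|<\delta$. Then $v_{k+1}-Av_k$ is an integer
vector of length less than $1$, so it is zero. Thus $v_k=A^kv_0$, and we
take $v=v_0$.
\end{proof}

\subsection{Generic points along a sequence}\label{ss:generic}

\begin{lemma}\label{l:generic}
Let $\mu$ be a mixing measure for a $\Z^2$--action $\al$ by automorphisms
of $\T^N$, and let $(\bn_k)$ be a sequence of distinct elements of
$\Z^2$. There is a Borel set $\Omega$ of full measure with the following
property. If $z\in\Omega$, $v\in\R^N$, $z+v\in\Omega$ and
$\rho^{\bn_k}v\to u$, then translation by $u$ preserves $\mu$.
\end{lemma}

\begin{proof}
Fix a character $\xi$. Put $f=\xi-\hat\mu(\xi)$ and
$c(\bn)=\int(f\circ\al^\bn)\bar f\,d\mu$, so that $|c(\bn)|\le1$. By
mixing, for each $\varepsilon>0$ the number $R_\varepsilon$ of elements
$\bn$ with $|c(\bn)|>\varepsilon$ is finite. Since the $\bn_k$ are
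distinct,
\[
\Bigl\|\frac1K\sum_{k=1}^Kf\circ\al^{\bn_k}\Bigr\|_2^2
=\frac1{K^2}\sum_{j,k=1}^Kc(\bn_j-\bn_k)
\le\varepsilon+\frac{R_\varepsilon}K .
\]
Hence these averages tend to $0$ in $L^2(\mu)$. There are countably many
characters, so a diagonal argument gives integers $K_1<K_2<\cdots$ and a
Borel set $\Omega$ of full measure such that
\begin{equation}\label{e:generic}
\lim_{i\to\infty}\frac1{K_i}\sum_{k=1}^{K_i}\xi(\al^{\bn_k}z)
=\hat\mu(\xi)\quad\text{for all $z\in\Omega$ and all $\xi$.}
\end{equation}

Now let $z,v,u$ be as in the statement. As $k\to\infty$,
\[
\xi\bigl(\al^{\bn_k}(z+v)\bigr)
=\xi(\al^{\bn_k}z)\,\xi(\rho^{\bn_k}v)
=\xi(\al^{\bn_k}z)\,\xi(u)+o(1).
\]
Averaging and applying \eqref{e:generic} at both $z+v$ and $z$, we get
$\hat\mu(\xi)=\hat\mu(\xi)\,\xi(u)$ for every $\xi$. By \eqref{e:stab},
translation by $u$ preserves $\mu$.
\end{proof}

\subsection{The quotient by the group of translations}

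\begin{theorem}\label{t:measure}
Let $\mu$ be a mixing measure for a $\Z^2$--action $\al$ by automorphisms
of $\T^N$. Then $G_\mu$ is $\al$--invariant, and every element of the
induced action on $\T^N/G_\mu$ has zero entropy for the image $\bar\mu$
of $\mu$.
\end{theorem}

\begin{proof}
The group $G_\mu$ is invariant because $\al$ preserves $\mu$, and
$\bar\mu$ is a mixing measure on the torus $\T^N/G_\mu$. Every character
with $\hat\mu(\xi)\ne0$ descends to this torus and has the same integral
there, so \eqref{e:stab} shows that $G_{\bar\mu}$ is trivial. Passing to
the quotient, we may therefore assume that $G_\mu=\{0\}$.

Suppose that some element has positive entropy. By (E1) we may take it to
be primitive, and after a change of basis in $\Z^2$ to be $\al^{(1,0)}$.
Take $M$ and $\mathcal S$ from Proposition \ref{p:limits}. Let $\Omega$
be the intersection of the sets given by Lemma \ref{l:generic} for the
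finitely many sequences in $\mathcal S$. By Lemma \ref{l:pairs} there are
points $z,z+v\in\Omega$ with $v\in V$ and $0<|v|<1/M$. Along one of the
sequences in $\mathcal S$ we have $\rho^{\bn_k}v\to u$ with $0<|u|<1$. By
Lemma \ref{l:generic}, translation by $u$ preserves $\mu$. Since
$u\notin\Z^N$, this contradicts $G_\mu=\{0\}$.
\end{proof}

\section{Rigidity of conjugacies, factors, and centralizers}
\label{s:rigidity}

Throughout this section $\al$ and $\al'$ are $\Z^d$--actions by
automorphisms of $X=\T^n$ and $Y=\T^{n'}$, respectively.

\subsection{Equivariant maps}

\begin{theorem}\label{t:main}
Suppose that $\al$ satisfies $(\mathcal R)$. Let $H:X\to Y$ be a
measurable map such that $H\circ\al^\bn={\al'}^\bn\circ H$ $\la$--a.e.
for every $\bn\in\Z^d$. Then $H(x)=\varphi(x)+b$ $\la$--a.e., where
$\varphi:X\to Y$ is a continuous homomorphism intertwining $\al$ and
$\al'$, and $b$ is a fixed point of $\al'$.
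\end{theorem}

\begin{proof}
We may take $H$ to be Borel. Restrict both actions to the subgroup
$\Lambda\cong\Z^2$ of condition $(\mathcal R)$. Let $\mu$ be the image of
$\la$ under the equivariant map $x\mapsto(x,H(x))$. It is a mixing
measure for the product action on $X\times Y$. Let $X_0$ be the
projection of $G_\mu$ to $X$, a closed $\Lambda$--invariant subgroup.

The torus $X/X_0$ with Haar measure is a factor of
$\bigl((X\times Y)/G_\mu,\bar\mu\bigr)$. By Theorem \ref{t:measure} and
(E1), a nonzero element of $\Lambda$ acts on it with zero entropy. That
element also acts ergodically, since $X/X_0$ is a factor of $X$. By (E2),
$X_0=X$.

Thus for every $s\in X$ there is $t\in Y$ with $(s,t)\in G_\mu$.
Translation by $(s,t)$ takes $\mu$--almost every point of the graph of
$H$ to a point of the graph, that is,
\begin{equation}\label{e:increment}
H(x+s)=H(x)+t\quad\text{for $\la$--a.e. }x.
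\end{equation}
In particular $t$ is determined by $s$. Hence $G_\mu$ is the graph of a
homomorphism $\varphi:X\to Y$, which is continuous because its graph is
compact. By \eqref{e:increment}, each translation of $X$ leaves
$H-\varphi$ unchanged almost everywhere. By Fubini's theorem $H-\varphi$
is almost everywhere equal to a constant $b$.

Finally, for every $\bn\in\Z^d$ the identity
$\varphi(\al^\bn x)+b={\al'}^\bn\varphi(x)+{\al'}^\bn b$ holds almost
everywhere, and hence everywhere by continuity. Taking $x=0$ shows that
$b$ is fixed, and it follows that $\varphi$ intertwines the actions.
\end{proof}

\subsection{Conjugacies and factors}
The next statement consists of Theorems 5.6 and 5.2 of \cite{KKS}.

\begin{theorem}\label{t:KKS}
Let $\al$, $H$ and $\varphi$ be as in Theorem \ref{t:main}, and suppose
that $H$ carries Haar measure to Haar measure.
\begin{enumerate}
\item The homomorphism $\varphi$ is onto. Thus $\al'$ is an algebraic
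factor of $\al$, and it satisfies $(\mathcal R)$.
\item If $H$ is a measurable conjugacy, then $n=n'$ and $\varphi$ is an
automorphism. Thus $H$ agrees almost everywhere with an affine
automorphism, and the actions are algebraically isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
The closed set $\varphi(X)+b$ has full Haar measure, so it is all of $Y$.
Condition $(\mathcal R)$ passes to $\al'$ because factors of ergodic maps
are ergodic. This proves (1).

For (2), choose a set $E\subset X$ of full measure on which $H$ is
injective and equal to $\varphi+b$. Given $s\in\ker\varphi$, pick
$x\in E\cap(E-s)$. Then $H(x+s)=H(x)$, so $s=0$. Hence $\varphi$ is an
isomorphism of tori.
\end{proof}

\subsection{Centralizers, time changes and weak isomorphism}
We also recover Corollaries 5.3, 5.4 and 5.7 and Theorem 5.8 of
\cite{KKS}.

\begin{corollary}
Suppose that $\al$ satisfies $(\mathcal R)$.
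\begin{enumerate}
\item A transformation of $X$ which preserves $\la$ and commutes with
$\al$ agrees almost everywhere with a surjective affine map. If the
transformation is invertible, so is the affine map.
\item If $C\in GL(d,\Z)$ and $\al\circ C$ is measurably isomorphic to
$\al'$, then these two actions are algebraically isomorphic.
\item Each of $\al$ and $\al'$ is a measurable factor of the other if and
only if $n=n'$ and $\rho_\al$ and $\rho_{\al'}$ are conjugate over $\Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) apply Theorem \ref{t:KKS} with $\al'=\al$. For (2) apply it to
$\al\circ C$, which also satisfies $(\mathcal R)$. If each action is a
measurable factor of the other, the same theorem gives equivariant
epimorphisms in both directions. Then $n=n'$, and the matrix of either
epimorphism is a conjugacy over $\Q$. Conversely, if $S\in GL(n,\Q)$ is a
conjugacy, then suitable nonzero integer multiples of $S$ and $S^{-1}$
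define factor maps in both directions.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{A Jordan block}
Let $\Z^2$ act on $V=\R^2$ by
\[
\rho^{(p,q)}=2^{-p}\begin{pmatrix}1&q\\0&1\end{pmatrix}.
\]
The eigenvalues have modulus one only on the line $p=0$, and along this
line the norm tends to infinity. The walk in Lemma \ref{l:walk} stops
instead at a logarithmic distance from the line, where contraction
balances shear. For instance,
\[
\rho^{(k,2^k)}\longrightarrow\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
The kernel of the limit is the first coordinate axis, on which
$\rho^{(0,k)}$ is the identity. So the two sequences $(k,2^k)$ and
$(0,k)$ serve in Proposition \ref{p:limits}. One sequence would not do:
if $\rho^{(p_k,q_k)}$ has an invertible limit, then $(p_k,q_k)$ is
eventually constant.

\subsection{A weakly mixing measure}
Let $F$ be a hyperbolic automorphism of $\T^2$, and let $\nu\ne\la$ be a
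mixing $F$--invariant measure of positive entropy, such as a suitable
Markov measure. The group $G_\nu$ is a proper closed $F$--invariant
subgroup, and hence finite. The measure $\mu=\nu\times\nu$ is weakly
mixing for the action $\al^{(p,q)}=F^p\times F^q$ on $\T^4$. The group
$G_\mu=G_\nu\times G_\nu$ is finite, so $\al^{(1,0)}$ still has positive
entropy on the quotient. Thus in Theorem \ref{t:measure}, which places no
algebraic condition on the action, mixing cannot be replaced by weak
mixing.

\end{document}
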